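\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\PBMO}{\mathrm{PBMO}}

\begin{document}

\title{\bf\Large A Short Proof of the Equivalence Theorems for Parabolic
Reverse H\"older Classes, Muckenhoupt Weights, and BMO Spaces with Time Lag
\footnotetext{2020 \emph{Mathematics Subject Classification}.
Primary 42B35; Secondary 42B25, 42B37.
\endgraf \emph{Key words and phrases}. parabolic weight, time lag,
forward in time doubling, John--Nirenberg inequality.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
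\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small {\bf Abstract}\quad Kong, Yang, and Yuan recently proved that, for
every time lag $\gamma\in(0,1)$, both the union of the parabolic reverse
H\"older classes and the class $A_\infty^+(\gamma)$ equal
$\bigcup_{r<\infty}A_r^+(\gamma)$, and that $\BMO^+(\gamma)=\PBMO^-(\gamma)$
with equivalent norms. We derive all three results from two elementary lemmas.
The first obtains forward in time doubling by absorbing one weighted supremum.
The second is an estimate of John--Nirenberg type that treats weights and BMO
functions alike. No parabolic dyadic lattice and no theorem on changing the
time lag is needed.}
\end{minipage}
\end{center}

\section{Introduction}

Fix $p\in(1,\infty)$. The space BMO of John and Nirenberg \cite{JN} entered
parabolic regularity theory through the proofs of Harnack's inequality by
Moser \cite{Mo} and Trudinger \cite{Tr}. The model equation on
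$\mathbb{R}^{n+1}$ is
\[
\partial_t\left(|u|^{p-2}u\right)
-\operatorname{div}\left(|\nabla u|^{p-2}\nabla u\right)=0,
\]
and its invariance under the \emph{parabolic dilations}
$(x,t)\mapsto(\lambda x,\lambda^pt)$ dictates the sets over which one averages.
For $(x,t)\in\mathbb{R}^{n+1}$ and $L>0$, let
$Q(x,L):=x+[-\frac L2,\frac L2)^n$. We write $\mathcal{R}$ for the family of
\emph{parabolic rectangles}
\[
R=R(x,t,L):=Q(x,L)\times[t-L^p,t+L^p)
\]
and put $l(R):=L$. The \emph{lower} and \emph{upper parts} of $R$ with
\emph{time lag} $\gamma\in[0,1)$ are
\[
R^-(\gamma):=Q(x,L)\times[t-L^p,t-\gamma L^p),\qquad
R^+(\gamma):=Q(x,L)\times[t+\gamma L^p,t+L^p),
\]
and $R^\pm:=R^\pm(0)$. Averages are written $f_A:=\fint_Af:=|A|^{-1}\int_Af$,
and $f_\pm:=\max\{\pm f,0\}$.

The spaces $\PBMO^-(\gamma)$, $\BMO^+(\gamma)$, and $\BMO^-(\gamma)$ consist of
those $f\in L^1_{\rm loc}(\mathbb{R}^{n+1})$ for which the corresponding
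quantity below is finite:
\begin{align*}
\|f\|_{\PBMO^-(\gamma)}&:=\sup_{R\in\mathcal{R}}\inf_{c\in\mathbb{R}}
\left[\fint_{R^-(\gamma)}(f-c)_++\fint_{R^+(\gamma)}(f-c)_-\right],\\
\|f\|_{\BMO^\pm(\gamma)}&:=\sup_{R\in\mathcal{R}}
\fint_{R^\mp(\gamma)}\left[f-f_{R^\pm(\gamma)}\right]_+.
\end{align*}
A \emph{weight} is a locally integrable function that is positive almost
everywhere. A weight $w$ lies in the \emph{parabolic Muckenhoupt class}
$A_r^+(\gamma)$, $r\in[1,\infty]$, or in the \emph{parabolic reverse H\"older
class} $RH_q^+$, $q\in(1,\infty]$, when the corresponding constant below is
finite:
\begin{align*}
[w]_{A_r^+(\gamma)}&:=\sup_{R\in\mathcal{R}}w_{R^-(\gamma)}
\left[\fint_{R^+(\gamma)}w^{\frac1{1-r}}\right]^{r-1}\qquad(1<r<\infty),\\
[w]_{A_\infty^+(\gamma)}&:=\sup_{R\in\mathcal{R}}w_{R^-(\gamma)}
\exp\left\{-\fint_{R^+(\gamma)}\ln w\right\},\\
[w]_{RH_q^+}&:=\sup_{R\in\mathcal{R}}\frac1{w_{R^+}}
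\left[\fint_{R^-}w^q\right]^{\frac1q}\qquad(1<q<\infty).
\end{align*}
The last factor is replaced by $\operatorname{ess\,sup}_{R^+(\gamma)}w^{-1}$
when $r=1$ and by $\operatorname{ess\,sup}_{R^-}w$ when $q=\infty$.

On the real line, the relations among the one-sided versions of these notions
were settled in \cite{CNO,MPT,MT}. Kinnunen and Saari
\cite[Questions 4.5 and 4.6]{KS1} asked whether they persist in the parabolic
setting for $\gamma\in(0,1)$.

\begin{question}\label{qA}
Do $\BMO^+(\gamma)$, $-\BMO^-(\gamma)$, and $\PBMO^-(\gamma)$ coincide?
\end{question}

\begin{question}\label{qB}
Does every weight in $A_\infty^+(\gamma)$ lie in some $A_r^+(\gamma)$ with
$r<\infty$?
\end{question}

\begin{question}\label{qC}
Does every weight in $RH_q^+$ lie in some $A_r^+(\gamma)$ with $r<\infty$?
\end{question}

The implication opposite to Question \ref{qC} goes back to \cite{KS2}.
Kinnunen and Myyryl\"ainen \cite[Theorem 5.3]{KM2} answered Question \ref{qC}
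for weights that also satisfy a forward in time doubling condition. Kong, Yang,
and Yuan \cite[Theorems 1.1 and 1.2]{KYY} then settled all three questions by
proving the next two theorems.

\begin{theorem}\label{thm1}
Let $\gamma\in(0,1)$. Then
\[
\bigcup_{q\in(1,\infty]}RH_q^+=\bigcup_{r\in[1,\infty)}A_r^+(\gamma).
\]
A weight $w\in A_r^+(\gamma)$ lies in $RH_q^+$ with $q$ depending only on
$n,p,r,\gamma$, and $[w]_{A_r^+(\gamma)}$. A weight $w\in RH_q^+$ lies in
$A_r^+(\gamma)$ with $r$ depending only on $n,p,q,\gamma$, and $[w]_{RH_q^+}$.
\end{theorem}

\begin{theorem}\label{thm2}
Let $\gamma\in(0,1)$.
\begin{enumerate}
\item[\rm(i)] $\PBMO^-(\gamma)=\BMO^+(\gamma)=-\BMO^-(\gamma)$. With constants
depending only on $n,p$, and $\gamma$, every $f\in L^1_{\rm loc}$ satisfies
\[
\|f\|_{\PBMO^-(\gamma)}\sim\|f\|_{\BMO^+(\gamma)}\sim\|-f\|_{\BMO^-(\gamma)}.
\]
\item[\rm(ii)] $A_\infty^+(\gamma)=\bigcup_{r\in[1,\infty)}A_r^+(\gamma)$.
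\end{enumerate}
\end{theorem}

The purpose of this article is to give a simpler proof of both theorems. The
only earlier proof we know is the original one; the subsequent median
characterizations in \cite{KKYY,LV} take Theorem \ref{thm2}(ii) as an input.
In \cite{KYY}, an induction based on a parabolic dyadic lattice, with constants
uniform in the time lag, yields a space-time shifting theorem. A chaining
argument converts it into doubling, and \cite[Theorem 5.3]{KM2} then gives
Theorem \ref{thm1}. Theorem \ref{thm2} requires in addition a John--Nirenberg
inequality proved on a second lattice, adapted from \cite{KMY}, a further
change of time lag, and three structural results from \cite{KS1,KS2}.

We replace all of this by two lemmas. Lemma \ref{doubling} proves doubling from
a single inequality for the mass of a box, viewed as a function of its width
and its final time. Lemma \ref{decay} proves exponential integrability by
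comparing consecutive level sets through the maximal operator. Both apply
directly to $f\in\BMO^+(\gamma)$, because the truncations $4+(f-c)_+$ of a
function of norm at most one satisfy the hypothesis of Lemma \ref{doubling}
uniformly in $c$. Thus Theorem \ref{thm2} no longer depends on Theorem
\ref{thm1}. The only result we quote from the parabolic theory is the
previously known half of Theorem \ref{thm1}, which \cite{KYY} quotes as well.
It plays no part in the answers to Questions \ref{qA}--\ref{qC}.

Several ingredients are borrowed. The hypothesis of Lemma \ref{doubling} is the
qualitative measure condition of \cite[Section 3]{KM2}, and Step 3 of its proof
follows \cite[Lemma 3.3]{KM2}. The idea in Step 1, discarding a thin spatial
strip at the price of a small multiple of a later mass, is also the starting
point of \cite[Theorem 2.5]{KYY}. Weighting a supremum by a power of the
distance to the boundary is a classical device in interior estimates (see, for
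example, \cite{GT}). The level set argument in Lemma \ref{decay} is in the
spirit of \cite{JN} and of the covering argument of Krylov and Safonov
\cite{KrS}.

Section \ref{s2} contains the two lemmas and the proof of Theorem \ref{thm1}.
In Section \ref{s3} we apply the same lemmas to $\BMO^+(\gamma)$ and prove
Theorem \ref{thm2}.

Finally, we fix some notation. Let $\mathbb{N}:=\{1,2,\dots\}$,
$q':=q/(q-1)$, and $w(E):=\int_Ew$, and let $\mathbf{0}$ be the origin of
$\mathbb{R}^n$. We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on
the parameters allowed in the statement being proved, and $A\sim B$ if
$A\lesssim B\lesssim A$. Balls $B(z,s)$ refer to the metric
\[
d_p((x,t),(y,\tau)):=\max\left\{\|x-y\|_\infty,\,|t-\tau|^{1/p}\right\}.
\]
Since $|B(z,s)|=2^{n+1}s^{n+p}$, Lebesgue measure is doubling for $d_p$, and two
standard facts apply \cite[Chapters 1 and 2]{He}. The maximal operator
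$\mathcal{M}g(z):=\sup_{s>0}\fint_{B(z,s)}|g|$ is of weak type $(1,1)$. If
$g\in L^1_{\rm loc}$, then almost every $z$ is a \emph{Lebesgue point} of $g$,
that is, $\fint_{B(z,s)}|g-g(z)|\to0$ as $s\to0$.

\section{Proof of Theorem \ref{thm1}}\label{s2}

For $R=R(x,t,L)$ and $M>2$, consider the following wide box in the past of $R$:
\[
\Pi_M(R):=Q(x,ML)\times[t-ML^p,t-2L^p).
\]
Our first lemma is the forward in time doubling property. We shall use it once
with the time lag $\beta=0$ and once with $\beta=\gamma$.

\begin{lemma}\label{doubling}
Let $\alpha\in(0,1)$, $\beta\in[0,1)$, and $M>2$. Let $w$ be a weight such
that, for every $P\in\mathcal{R}$ and every measurable $E\subset P^-(\beta)$,
\begin{equation}\label{small}
|E|\le\alpha|P^-(\beta)|\quad\Longrightarrow\quad
w(E)\le\tfrac12w(P^+(\beta)).
\end{equation}
Then there is $D=D(n,p,\alpha,\beta,M)\ge1$ such that
\[
w(\Pi_M(R))\le Dw(R^-(\beta))\qquad\text{for every }R\in\mathcal{R}.
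\]
\end{lemma}

\begin{proof}
After a translation and a parabolic dilation, $R=R(\mathbf{0},1,1)$. Put
$Q_s:=Q(\mathbf{0},s)$ and
\[
F(s,t):=w\big(Q_s\times[-M,t)\big)\qquad(s>0,\ t\ge-1).
\]
Then $R^-(\beta)=Q_1\times[0,1-\beta)$ and $w(\Pi_M(R))\le F(M,-1)$. Let
$\nu:=\frac{\alpha}{2n}$ and $\rho:=(\frac{1-\beta}2)^{1/p}$.

\emph{Step 1.} We show that
\begin{equation}\label{shell}
F(s,t)\le F(s-\nu h,t)+\tfrac12F(s,t+2h^p)\qquad\text{for }0<h\le s.
\end{equation}
Let $l:=s/\lceil s/h\rceil\in[h/2,h]$. Tile $Q_s\times[-M,\infty)$ by lower
parts $P^-(\beta)$ with $l(P)=l$, and keep the tiles that begin before time
$t$. The shell $(Q_s\setminus Q_{s-\nu h})\times[-M,t)$ is a union of $2n$ slabs
of thickness $\nu h/2\le\nu l$, so it fills at most the fraction $2n\nu=\alpha$
of each tile. The corresponding upper parts $P^+(\beta)$ are pairwise disjoint
and lie in $Q_s\times[-M,t+2h^p)$. Summing \eqref{small} over the tiles gives
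\eqref{shell}.

\emph{Step 2.} We show that $F(M,-1)\le2^NF(\rho,0)$ for some
$N=N(n,p,\alpha,\beta,M)$. Let $N:=\eta^{-(p+1)/2}$. Since $p>1$, we have
$N\eta\to\infty$ and $N\eta^p\to0$ as $\eta\to0$. Hence we can fix
$\eta\in(0,\rho)$ such that
\begin{equation}\label{choice}
\left(1+\frac{\nu\eta}{2M}\right)^{-N}+\frac12\left(1-2\eta^p\right)^{-N}
\le\frac34.
\end{equation}
Define
\[
\varphi(s,t):=-t-\frac{s}{2M},\qquad
\Omega:=\{(s,t)\in(0,M]\times[-1,0):\varphi(s,t)>0\},\qquad
X:=\sup_\Omega\varphi^NF.
\]
On $\Omega$ we have $0<\varphi<1$, so $X\le F(M,0)<\infty$.

Let $(s,t)\in\Omega$. If $s\le\rho$, then $\varphi(s,t)^NF(s,t)\le F(\rho,0)$.
If $s>\rho$, take $h:=\eta\varphi(s,t)<s$. Then
\[
\varphi(s-\nu h,t)=\left(1+\frac{\nu\eta}{2M}\right)\varphi(s,t)
\quad\text{and}\quad
\varphi(s,t+2h^p)\ge(1-2\eta^p)\varphi(s,t).
\]
In particular, both of these points lie in $\Omega$, and \eqref{shell} and
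\eqref{choice} give $\varphi(s,t)^NF(s,t)\le\frac34X$. Thus
$X\le\max\{F(\rho,0),\frac34X\}$, and so $X\le F(\rho,0)$. The claim follows
because $\varphi(M,-1)=\frac12$.

\emph{Step 3.} It remains to show that $F(\rho,0)\lesssim w(R^-(\beta))$.
Cutting a lower part into $\lceil1/\alpha\rceil$ pieces of equal measure and
using \eqref{small}, we get
\begin{equation}\label{push}
w(P^-(\beta))\le\lceil1/\alpha\rceil\,w(P^+(\beta))\qquad(P\in\mathcal{R}).
\end{equation}
Cover $Q_\rho\times[-M,0)$ by $J:=\lceil\frac{M}{(1-\beta)\rho^p}\rceil$ lower
parts $Q_\rho\times[\tau,\tau+(1-\beta)\rho^p)$ with $\tau\in[-M,0)$. Move each
of them forward in time, in steps of $(1+\beta)\rho^p$, until its initial time
first becomes nonnegative. This takes at most $J$ steps, and the final box lies
in $Q_\rho\times[0,2\rho^p)\subset R^-(\beta)$. Applying \eqref{push} at each
step yields $F(\rho,0)\le J\lceil1/\alpha\rceil^Jw(R^-(\beta))$.
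\end{proof}

\begin{remark}
The assumption $p>1$, used in \eqref{choice}, is necessary. If $p=1$, the
weights $w=e^{\lambda(t-x_1)}$, $\lambda>0$, satisfy $[w]_{RH_\infty^+}\le2$,
and hence \eqref{small} with $\alpha=\frac14$ and $\beta=0$. However, for $M>5$,
$w(\Pi_M(R))/w(R^-)\to\infty$ as $\lambda\to\infty$.
\end{remark}

For the rest of the article, fix $\gamma\in(0,1)$ and set
\[
m:=\left\lceil(4/\gamma)^{1/p}\right\rceil,\qquad M:=5(2m)^p,\qquad
\Pi:=\Pi_M.
\]
To $R=R(x,t,L)$ we attach the small rectangle
$R_\circ:=R(x,t-(L/m)^p,L/m)$, which sits in the gap between $R^-(\gamma)$ and
$R^+(\gamma)$. Since $\gamma m^p\ge4$ and $M\ge m^p$,
\begin{equation}\label{gap}
R_\circ\subset R^-\quad\text{and}\quad R^-(\gamma)\subset\Pi(R_\circ).
\end{equation}
For $S,P\in\mathcal{R}$, we write $S\prec P$ if $l(S)=2l(P)$ and
$S\subset\Pi(P)$.

In the second lemma, $a_P$ plays the role of a mean of $f$ on $P$. The main
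hypothesis says that these means can fall only by a bounded amount in one step
forward in time and that, whenever they fall, $f$ is close to the new mean on a
fixed portion of the rectangle.

\begin{lemma}\label{decay}
Let $K\ge1$, let $f$ be measurable, and let $\{a_P\}_{P\in\mathcal{R}}$ be real
numbers with the following properties.
\begin{enumerate}
\item[\rm(P1)] For almost every $(x,t)$, $a_{R(x,t-4L^p,L)}\to f(x,t)$ as
$L\to0$.
\item[\rm(P2)] If $S\prec P$ and $a_P\le a_S$, then
\[
a_S-a_P\le K\quad\text{and}\quad
\big|P\cap\{|f-a_P|\le K\}\big|\ge|P|/K.
\]
\end{enumerate}
Then there are $\varepsilon,C>0$, depending only on $n,p,\gamma$, and $K$, such
that
\begin{equation}\label{exp}
\fint_{R^+(\gamma)}e^{\varepsilon(a_S-f)}\le C
\qquad\text{for all }R,S\in\mathcal{R}\text{ with }S\subset R^-
\text{ and }l(S)=l(R)/m.
\end{equation}
\end{lemma}

\begin{proof}
Translating, dilating, and subtracting a constant, we may assume that
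$R=R(\mathbf{0},0,m)$, $l(S)=1$, and $a_S=0$. Consider the decreasing sets
\[
E_k:=\left\{z:d_p(z,R^+(\gamma))<2^{-k}\text{ and }f(z)<-3kK\right\}
\qquad(k\in\mathbb{N}).
\]
Fix $k\in\mathbb{N}$ and a point $z=(x,t)\in E_{k+1}$ at which (P1) holds. Let
\[
P_0:=S\quad\text{and}\quad P_j:=R(x,t-4\cdot2^{-jp},2^{-j})
\quad(j\in\mathbb{N}).
\]
Then $P_{j-1}\prec P_j$ for every $j\in\mathbb{N}$. Indeed, $\|x\|_\infty<m$ and
$3<t<2m^p$, so
\[
P_0\subset R^-\subset Q(x,5m)\times[t-5m^p,t-3)\subset\Pi(P_1),
\]
while, for $j\ge2$ and $L:=2^{-j}$,
\[
P_{j-1}=Q(x,2L)\times[t-5(2L)^p,t-3(2L)^p)
\subset Q(x,ML)\times[t-(4+M)L^p,t-6L^p)=\Pi(P_j).
\]

The sequence $a_{P_j}$ starts at $0$, falls by at most $K$ in each step, and
tends to $f(z)<-3(k+1)K$. Let $j$ be the first index with $a_{P_j}<-(3k+1)K$.
Then
\[
a_{P_j}<a_{P_{j-1}},\qquad a_{P_j}\ge-(3k+2)K,\qquad j\ge3k+2\ge k+4.
\]
By (P2), the set $G:=P_j\cap\{|f-a_{P_j}|\le K\}$ has measure at least
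$|P_j|/K$. On $G$ we have $-3(k+1)K\le f<-3kK$, and
$P_j\subset B(z,2^{3-j})\subset B(z,2^{-k-1})$. Therefore
$G\subset E_k\setminus E_{k+1}$, and
\[
\mathcal{M}\mathbf{1}_{E_k\setminus E_{k+1}}(z)
\ge\frac{|G|}{|B(z,2^{3-j})|}\ge\frac1{2^n8^{n+p}K}.
\]

This holds for almost every $z\in E_{k+1}$. The weak type $(1,1)$ inequality
gives $|E_{k+1}|\le C_0(|E_k|-|E_{k+1}|)$ with $C_0=C_0(n,p,K)$, that is,
$|E_{k+1}|\le\theta|E_k|$ with $\theta:=C_0/(1+C_0)<1$. Also
$|E_1|\lesssim|R^+(\gamma)|$. Defining $\varepsilon$ by
$e^{3\varepsilon K}=\theta^{-1/2}$, we conclude that
\[
\int_{R^+(\gamma)}e^{-\varepsilon f}
\le e^{3\varepsilon K}|R^+(\gamma)|
+\sum_{k=1}^\infty e^{3\varepsilon(k+1)K}|E_k|\lesssim|R^+(\gamma)|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By \cite[Theorem 5.2]{KS2} and \cite[Theorem 5.2]{KM1}, if $1<r<\infty$ and
$w\in A_r^+(\gamma)$, then $w\in RH_q^+$ for some $q>1$ depending only on
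$n,p,r,\gamma$, and $[w]_{A_r^+(\gamma)}$. This covers $r=1$ too, since
$[w]_{A_2^+(\gamma)}\le[w]_{A_1^+(\gamma)}$.

For the converse, let $w\in RH_q^+$. Since $[w]_{RH_2^+}\le[w]_{RH_\infty^+}$,
we may assume that $q<\infty$. Put $b:=\max\{1,[w]_{RH_q^+}\}$. For
$P\in\mathcal{R}$ and measurable $E\subset P^-$, H\"older's inequality gives
$w(E)\le b(|E|/|P^-|)^{1/q'}w(P^+)$. Hence Lemma \ref{doubling} applies with
$\beta=0$ and $\alpha=(2b)^{-q'}$, and
\begin{equation}\label{wd}
w(\Pi(P))\le Dw(P^-)\le Db\,w(P^+)\qquad(P\in\mathcal{R}).
\end{equation}

We apply Lemma \ref{decay} to $f:=\ln w$ and $a_P:=\ln w_{P^+}$. Property (P1)
holds at each Lebesgue point of $w$ where $w>0$. To check (P2), let $S\prec P$
and $a_P\le a_S$, and write $\lambda:=w_{P^+}$. Since $S^+\subset\Pi(P)$ and
$|S^+|\ge|P^-|$, \eqref{wd} gives
\[
\lambda\le w_{S^+}\le Dw_{P^-}\le Db\lambda.
\]
In particular, $a_S-a_P\le\ln(Db)$. Choose $H>1$ with
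$H^{-1}+b^qH^{1-q}\le\frac1{2D}$, and let
$G:=P^-\cap\{\lambda/H\le w\le H\lambda\}$. Splitting $P^-$ according to the
size of $w$, we find that
\[
\frac\lambda D\le w_{P^-}
\le\frac\lambda H+H\lambda\frac{|G|}{|P^-|}+(H\lambda)^{1-q}\fint_{P^-}w^q
\le\frac\lambda{2D}+H\lambda\frac{|G|}{|P^-|}.
\]
Thus $|G|\ge|P|/(4DH)$, and $|f-a_P|\le\ln H$ on $G$. So (P2) holds with
$K:=4DHb$.

Now let $R\in\mathcal{R}$. By \eqref{gap} and \eqref{wd},
$w_{R^-(\gamma)}\lesssim e^{a_{R_\circ}}$. Hence \eqref{exp} with $S=R_\circ$
yields
\[
w_{R^-(\gamma)}\left[\fint_{R^+(\gamma)}w^{-\varepsilon}\right]^{1/\varepsilon}
\lesssim1.
\]
This is the $A_r^+(\gamma)$ condition with $r:=1+1/\varepsilon$, and
$\varepsilon$ depends only on $n,p,q,\gamma$, and $[w]_{RH_q^+}$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s3}

We first apply the two lemmas of Section \ref{s2} to a function in
$\BMO^+(\gamma)$.

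\begin{lemma}\label{bmo}
Let $f\in L^1_{\rm loc}$ satisfy $\|f\|_{\BMO^+(\gamma)}\le1$, and put
$a_P:=f_{P^+(\gamma)}$. Then there are $\varepsilon,C>0$, depending only on
$n,p$, and $\gamma$, such that \eqref{exp} holds and
\begin{equation}\label{past}
\int_{\Pi(P)}(f-a_P)_+\le C|P|\qquad\text{for every }P\in\mathcal{R}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $c\in\mathbb{R}$ and consider the weight $v:=4+(f-c)_+$. For every
$P\in\mathcal{R}$, Jensen's inequality gives
\[
v\le(f-a_P)_++4+(a_P-c)_+\le(f-a_P)_++v_{P^+(\gamma)}.
\]
If $E\subset P^-(\gamma)$ and $|E|\le\frac14|P^-(\gamma)|$, then integrating
over $E$ and using $v\ge4$, we get
\[
v(E)\le|P^-(\gamma)|+\tfrac14v(P^+(\gamma))\le\tfrac12v(P^+(\gamma)).
\]
By Lemma \ref{doubling}, $v(\Pi(P))\le Dv(P^-(\gamma))$ for every $P$, where
$D=D(n,p,\gamma)$ is independent of $c$.

Given $P$ and $\lambda\ge0$, take $c:=a_P-\lambda$. Since
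$(f-c)_+\le(f-a_P)_++\lambda\mathbf{1}_{\{f>c\}}$, we obtain
\begin{equation}\label{trunc}
\frac1{|P^-(\gamma)|}\int_{\Pi(P)}(f-a_P+\lambda)_+
\le5D+D\lambda\frac{|P^-(\gamma)\cap\{f>a_P-\lambda\}|}{|P^-(\gamma)|}.
\end{equation}
The case $\lambda=0$ proves \eqref{past}.

It remains to check the hypotheses of Lemma \ref{decay}. Property (P1) holds at
each Lebesgue point of $f$. Let $S\prec P$ and $a_P\le a_S$. Since
$S^+(\gamma)\subset\Pi(P)$ and $|S^+(\gamma)|\ge|P^-(\gamma)|$, the left-hand
side of \eqref{trunc} is at least $a_S-a_P+\lambda$. Taking $\lambda=0$ gives
$a_S-a_P\le5D$. Taking $\lambda=7D$ shows that $f>a_P-7D$ on at least the
fraction $\frac2{7D}$ of $P^-(\gamma)$. By Chebyshev's inequality, $f>a_P+7D$
on at most the fraction $\frac1{7D}$ of $P^-(\gamma)$. Hence
\[
\big|P\cap\{|f-a_P|\le7D\}\big|\ge\frac{|P^-(\gamma)|}{7D}
=\frac{1-\gamma}{14D}|P|,
\]
and (P2) holds with $K:=14D/(1-\gamma)$.
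\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) For all $R\in\mathcal{R}$ and $c\in\mathbb{R}$,
\[
\left[f-f_{R^+(\gamma)}\right]_+\le(f-c)_++\fint_{R^+(\gamma)}(f-c)_-,
\]
so $\|f\|_{\BMO^+(\gamma)}\le\|f\|_{\PBMO^-(\gamma)}$. Conversely, suppose that
$\|f\|_{\BMO^+(\gamma)}\le1$. Given $R\in\mathcal{R}$, take
$c:=f_{R_\circ^+(\gamma)}$. By \eqref{gap} and Lemma \ref{bmo},
\[
\fint_{R^-(\gamma)}(f-c)_++\fint_{R^+(\gamma)}(f-c)_-
\le\frac1{|R^-(\gamma)|}\int_{\Pi(R_\circ)}(f-c)_+
+\frac1\varepsilon\fint_{R^+(\gamma)}e^{\varepsilon(c-f)}\lesssim1.
\]
For a general $f\in\BMO^+(\gamma)$, apply this to $f/\lambda$ and let
$\lambda\downarrow\|f\|_{\BMO^+(\gamma)}$. We obtain
$\|f\|_{\PBMO^-(\gamma)}\lesssim\|f\|_{\BMO^+(\gamma)}$, also when the
right-hand side vanishes. Finally, $g(x,t):=-f(x,-t)$ satisfies
\[
\|g\|_{\PBMO^-(\gamma)}=\|f\|_{\PBMO^-(\gamma)}\quad\text{and}\quad
\|g\|_{\BMO^+(\gamma)}=\|-f\|_{\BMO^-(\gamma)},
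\]
which gives the remaining equivalence.

(ii) Jensen's inequality shows that $A_r^+(\gamma)\subset A_\infty^+(\gamma)$
for every $r\in[1,\infty)$. Conversely, let $w\in A_\infty^+(\gamma)$,
$b:=[w]_{A_\infty^+(\gamma)}$, and $f:=\ln w$. Then $f_+\le w$, and $b<\infty$
forces $f_-$ to be integrable on every upper part, so $f\in L^1_{\rm loc}$.
For every $P\in\mathcal{R}$,
\[
\fint_{P^-(\gamma)}\left[f-f_{P^+(\gamma)}\right]_+
\le\fint_{P^-(\gamma)}e^{f-f_{P^+(\gamma)}}\le b.
\]
Thus Lemma \ref{bmo} applies to $f/b$.

Let $R\in\mathcal{R}$. Cover $R^-(\gamma)$ by $m^n\lceil m^p\rceil$ disjoint
lower parts $S^-(\gamma)$ with $l(S)=l(R)/m$, stacked upward from the bottom of
$R$. Each of these rectangles $S$ begins before $R^-(\gamma)$ ends and has time
length $2[l(R)/m]^p<\gamma[l(R)]^p$, so $S\subset R^-$. For the one with the
largest $w_{S^-(\gamma)}$,
\[
w_{R^-(\gamma)}\le2w_{S^-(\gamma)}\le2b\,e^{f_{S^+(\gamma)}}.
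\]
Combining this with \eqref{exp} for $f/b$, we get
\[
w_{R^-(\gamma)}
\left[\fint_{R^+(\gamma)}w^{-\varepsilon/b}\right]^{b/\varepsilon}
\le2b\,C^{b/\varepsilon}.
\]
Therefore $w\in A_r^+(\gamma)$ with $r:=1+b/\varepsilon$.
\end{proof}

\end{document}
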